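# The exact order of the remainder in the Landau–Selberg–Delange formula under a weak hypothesis on primes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $k>0$, $A>0$ and $\alpha\in\mathbb C$ with $|\alpha|\le k$. Write $a=\Re\alpha$ and $\alpha=|\alpha|\omega$ with $|\omega|=1$. Put $L=\log x$, $L_2=\log L$ and $L_3=\log L_2$.

Let $\mathcal M(B)$ be the class of multiplicative functions $f$ with $|f|\le\tau_k$ and
$$\Big|\sum_{p\le X}(f(p)-\alpha)\log p\Big|\le \frac{BX}{(\log X)^A}\qquad(X\ge2).\tag{1.1}$$
For $\Re z>0$ put $F(z)=\sum f(n)n^{-1-z}$ and $Q(z)=z^\alpha F(z)/(1+z)$. The limits $c_j=Q^{(j)}(0+)/j!$ exist for $0\le j<A$. We study the remainder
$$\Delta_f(x)=\sum_{n\le x}f(n)-x\sum_{0\le j<A}c_j\frac{L^{\alpha-1-j}}{\Gamma(\alpha-j)}.$$

### Previous results

Granville and Koukoulopoulos [GK, Theorem 1] proved that
$$\Delta_f(x)\ll xL^{k-1-A}L_2^{\mathbf 1_{A\in\mathbb Z}}.\tag{1.2}$$
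They removed the factor $L_2$ when $\alpha=0$, and showed that (1.2) is optimal when $\alpha=k\ge1$ and $A\notin\mathbb Z$.

De la Bretèche and Tenenbaum [BT] obtained a remainder with the same exponent under averaged growth conditions. They replaced $k$ by $a$ under a stronger, short-interval hypothesis on the $f(p)$. They also showed [BT, §5.2] that $k$ cannot be lowered when $\alpha=0$ and $A<k$. I know of no improvement of (1.2) for the whole class $\mathcal M(B)$ when $\alpha\ne0$.

### New results

In general the correct exponent involves a new constant. Define
$$\mu(\lambda)=\frac1{2\pi}\int_0^{2\pi}|\lambda+e^{i\theta}|\,d\theta,\qquad \kappa=\inf_{\lambda\ge0}\big(k\mu(\lambda)-\lambda|\alpha|\big).$$
Then $0\le\kappa\le\sqrt{k^2-|\alpha|^2}$, and $\kappa=0$ exactly when $|\alpha|=k$ (§2.1). Let $\delta=1$ if $A$ is an integer and $\alpha$ is not an integer $\le A$. Let $\delta=0$ otherwise. Put
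$$E(x;Z)=\int_1^Lv^{a-1}dv+\delta L^aL_2+L^\kappa Z^{k-\kappa}+L_2^k .$$

One part of our results uses the following statement.

> **(ZF)** There is $\Theta<1$ such that $\zeta(s)\ne0$ for $\Re s>\Theta$.

With $\Theta=7/8$, this is contained in the main theorem of the recent preprint [OA]; see also [Li]. I have not checked that proof, so its use is confined to Theorem 1(b).

**Theorem 1.** Uniformly for $f\in\mathcal M(B)$ and $x\ge100$,
$$\Delta_f(x)\ll xL^{-1-A}E(x;Z),$$
where

* (a) unconditionally, $Z=L_2^{2/3+\varepsilon}$ for any fixed $0<\varepsilon<1/3$;
* (b) given (ZF), $Z=L_3$.

**Theorem 2.** Unconditionally, for every $\alpha,k,A$ there are $B$ and $f\in\mathcal M(B)$ with
$$\limsup_{x\to\infty}\frac{|\Delta_f(x)|}{xL^{-1-A}E(x;L_3)}>0 .$$

Thus, unconditionally, **the optimal exponent of $\log x$ is $\max(a,\kappa)-1-A$**. This improves (1.2) by a power of $\log x$ for every $\alpha\notin\{0,k\}$. Given (ZF), the two theorems match up to a constant for all parameters:

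| Parameters | Optimal bound for $\Delta_f(x)$ |
|---|---|
| $a>\kappa$, or $a=\kappa>0$ and $\delta=1$ | $xL^{a-1-A}L_2^{\delta}$ |
| all other cases with $\kappa>0$ | $xL^{\kappa-1-A}L_3^{k-\kappa}$ |
| $\kappa=0$, $a=0$ | $xL^{-1-A}L_2^{\max(1,k)}$ |
| $\kappa=0$, $a<0$ | $xL^{-1-A}L_2^{k}$ |

They match without (ZF) if $a>\kappa$, if $|\alpha|=k$, or if $\alpha=0$. The following consequences are also unconditional.

1. The formula $\sum_{n\le x}f(n)=(c_0/\Gamma(\alpha)+o(1))xL^{\alpha-1}$ holds for all $f\in\bigcup_B\mathcal M(B)$ if and only if $A>\kappa-a$. The bound (1.2) requires $A>k-a$.
2. For real $\alpha>0$, the exponent $\alpha-1-A$ is the correct one if and only if $\alpha\ge2k/\pi$.
3. For $\alpha=k$ and $A\in\mathbb Z$, the factor $L_2$ in (1.2) can be deleted if and only if $k\in\{1,\dots,A\}$.

### Sources of ideas

We treat high frequencies by a many-derivative form of Halász's method, using a mean value estimate and a shifting device from [GHS1, GHS2]. Bounding Euler products through periodic functions of $t\log p$ follows Hall and Tenenbaum [HT].

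The lower bounds build on resonance at height $L^A$ [BT], the resonance method [So], Montgomery's adjustment of large primes [Mo], and the example in [GK, §6].

Implied constants may depend on $\alpha,k,A,B,\varepsilon,\Theta$ and on fixed auxiliary parameters, but never otherwise on $f$. We may assume that $x$ is large.

## 2. Preliminaries

### 2.1. The constant κ

The function $\mu$ is convex and $C^1$, with $\lambda<\mu(\lambda)\le\sqrt{1+\lambda^2}$ and
$$\mu'(\lambda)=\frac1{2\pi}\int_0^{2\pi}\frac{\lambda+e^{i\theta}}{|\lambda+e^{i\theta}|}\,d\theta,\qquad \mu'(0)=0,\qquad\mu'(\infty)=1.$$
Hence $0\le\kappa\le\sqrt{k^2-|\alpha|^2}$.

If $|\alpha|<k$, the infimum is attained at a point $\lambda$ with $k\mu'(\lambda)=|\alpha|$, and so $\kappa>0$. With this $\lambda$ put
$$h(\theta)=k\,\frac{\lambda\omega+e^{i\theta}}{|\lambda\omega+e^{i\theta}|}.$$
Its mean is $k\omega\mu'(\lambda)=\alpha$. Integrating $h(\theta)\overline{(\lambda\omega+e^{i\theta})}=k|\lambda\omega+e^{i\theta}|$ gives its first Fourier coefficient. Thus
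$$\hat h(0)=\alpha,\qquad\hat h(1)=\kappa.\tag{2.1}$$

Since $\mu(1)=4/\pi$ and $\mu'(1)=2/\pi$, we have $\kappa=|\alpha|$ when $|\alpha|=2k/\pi$. Also $\kappa$ is non-increasing in $|\alpha|$. This gives the threshold in consequence 2.

### 2.2. Standard estimates

PNT means the prime number theorem with error $O(Xe^{-c\sqrt{\log X}})$. We use two mean value estimates, from [MV] and [GHS2, Lemma 1] respectively. For $T\ge1$,
$$\int_T^{2T}\Big|\sum_{n\le M}b_nn^{it}\Big|^2dt=(T+O(M))\sum|b_n|^2,\tag{2.2}$$
$$\int_{-T}^{T}\Big|\sum_{p>T^2}\frac{b_p}{p^{1+it}}\Big|^2dt\ll\sum_{p>T^2}\frac{|b_p|^2}{p\log p}.\tag{2.3}$$

**Lemma 1.** Let $Z(T)=(\log T)^{2/3+\varepsilon}$ or, given (ZF), $Z(T)=C_\Theta\log\log T$ with $C_\Theta$ large. For fixed $C$, large $T$, $|t|\le T$ and $\log X\ge Z(T)$,
$$\sum_{p\le X}p^{it}\log p=\frac{X^{1+it}}{1+it}+O\Big(\frac X{(\log X)^C}\Big).$$

*Proof.* If $\log X\ge(\log T)^3$, use PNT and partial summation.

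Otherwise apply Perron's formula to $-(\zeta'/\zeta)(s-it)$, truncated at height $2T$, and move the contour to $\Re s=1-\eta$. In the first case take $\eta=(\log T)^{-2/3-\varepsilon/2}$ and use the Vinogradov–Korobov region [IK, Theorem 8.29]. In the second take $\eta=(1-\Theta)/2$. In both cases $\zeta'/\zeta\ll\log T$ on the new contour. The error is
$$\ll X^{1-\eta}(\log T)^2+X(\log XT)^2/T+\sqrt X,$$
which is acceptable for $Z(T)\le\log X\le(\log T)^3$. ∎

### 2.3. Factorisation

Let $f\in\mathcal M(B)$ and $g(p)=f(p)-\alpha$. Write
$$F(z)=H(z)\exp\Big(\sum_pf(p)p^{-1-z}\Big).$$
The coefficients of $H$ are supported on squarefull integers and bounded by $\tau_{2k}$. So $H$ converges absolutely, uniformly in $f$, for $\Re z\ge-1/3$.

It follows that $Q=Ve^G$, where $V$ is holomorphic and bounded in a fixed neighbourhood of $[0,1]+i[-4,4]$, and
$$G(z)=\sum_p\frac{g(p)}{p^{1+z}}=(1+z)\int_0^\infty r(u)e^{-zu}du,\qquad r(u)=e^{-u}\sum_{p\le e^u}g(p)\ll(1+u)^{-1-A}.\tag{2.4}$$

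For $0<w\le1$ we get $G^{(j)}(w)\ll\int_0^\infty(1+u)^{j-1-A}e^{-wu}du$. Hence, for $j<A$, the coefficient $c_j$ exists and is $O(1)$. With $J=\lfloor A\rfloor$, we also get
$$Q^{(J)}(w)\ll\log(2/w),\qquad Q^{(J+1)}(w)\ll w^{A-J-1}.\tag{2.5}$$

If $|\alpha|=k$, then $|g(p)|^2\le-2\Re(\bar\alpha g(p))$. By (1.1) and Cauchy–Schwarz, in this case
$$\sum_{p\le X}|g(p)|^2\log p\ll\frac X{(\log X)^A},\qquad\sum_p\frac{|g(p)|}p\ll1.\tag{2.6}$$

## 3. Proof of Theorem 1

Put
$$\sigma=1/L,\qquad z=\sigma+it,\qquad T=L^{4(k^2+k+A+1)},\qquad\mathcal T=\{t:1\le|t|\le2T\}.$$

**Lemma 2.** For $t\in\mathcal T$ and $T\le X\le x$,
$$\exp\Big(\Re\sum_{p\le X}f(p)p^{-1-it}\Big)\ll(\log X)^\kappa Z^{k-\kappa}.$$

*Proof.* Let $\log Y=Z(2LT)\asymp Z$, so that $Y\le X$. The primes $p\le Y$ contribute at most $k\log Z+O(1)$ to the sum. By Lemma 1 and partial summation,
$$\sum_{Y<p\le X}p^{-1+int}=\int_{\log Y}^{\log X}\frac{e^{intu}}u\,du+O(1)\ll1\qquad(1\le|n|\le L).\tag{3.1}$$
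If $|\alpha|=k$, the lemma follows from (3.1) and (2.6).

Otherwise take $\lambda$ from §2.1. Then
$$\Re(f(p)p^{-it})\le k|\lambda\omega+p^{it}|-\lambda\Re(\bar\omega f(p)).$$
The function $|\lambda\omega+e^{i\theta}|$ has mean $\mu(\lambda)$ and Fourier coefficients $O(n^{-2})$. Divide by $p$ and sum over $Y<p\le X$. Use (3.1) for $1\le|n|\le L$, the trivial bound for $|n|>L$, and (1.1) for the last term. The result is at most $\kappa\log(\log X/\log Y)+O(1)$. ∎

### 3.1. Splitting the frequencies

Write $\mathcal I[\varphi](u)=\frac1{2\pi}\int\varphi(t)e^{itu}dt$. Fix a smooth function $\chi$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put $\psi(t)=\chi(t/T)-\chi(t)$, which is supported in $\mathcal T$.

Let $S(u)=e^{-u}\sum_{n\le e^u}f(n)$. The function $S_\sigma(u)=e^{-\sigma u}S(u)$ is $O(L^k)$ and has Fourier transform $F(z)/(1+z)$. Thus
$$\mathcal I\Big[\chi(t/T)\frac{F(z)}{1+z}\Big](L)=\int T\,\mathcal I[\chi](Tv)\,S_\sigma(L-v)\,dv .$$
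The kernel has integral $1$, and its absolute mass on $|v|>T^{-1/2}$ is $O(1/T)$. For $|v|\le T^{-1/2}$, Cauchy–Schwarz and $\sum_{n\le2x}\tau_k(n)^2\ll xL^{k^2}$ give
$$S_\sigma(L-v)-S_\sigma(L)\ll L^{k+k^2}T^{-1/4}.$$
Therefore
$$e^{-1}S(L)=\mathcal L+\mathcal H+O(L^{-1-A}),\tag{3.2}$$
where
$$\mathcal L=\mathcal I[\chi(t) z^{-\alpha}Q(z)](L),\qquad\mathcal H=\mathcal I\Big[\psi(t)\frac{F(z)}{1+z}\Big](L).$$

### 3.2. Low frequencies

Put $I=\int_1^Lv^{a-1}dv$, and note that $I\gg1+L^a$. We prove
$$\mathcal L=e^{-1}\sum_{j<A}c_j\frac{L^{\alpha-1-j}}{\Gamma(\alpha-j)}+O\big(L^{-1-A}(I+\delta L^aL_2)\big).\tag{3.3}$$
Let $\chi_1(t)=\chi(t/2)$, $q=\mathcal I[\chi Q]$ and $K_\beta=\mathcal I[\chi_1z^{-\beta}]$. Then $\mathcal L=(q*K_\alpha)(L)$.

**The function $q$.** Let $\rho(u)=(1+|u|)^{-1-A}(1+\sigma|u|)^{-1}$. Since $\rho(u/2)\ll\rho(u)$ and $\|\rho\|_1\ll1$, we have $\rho*\rho\ll\rho$.

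The functions $\mathcal I[\chi V]$ and $\mathcal I[(1+z)\chi_1]$ decay rapidly, uniformly in $\sigma$, so they are $O(\rho)$. By (2.4), $\mathcal I[\chi_1G]\ll\rho$ as well. Expanding $\chi Q=\chi V\sum_n(\chi_1G)^n/n!$ gives $q\ll\rho$. Differentiating $\chi Q$ at $t=0$ gives
$$\int q(u)(-u)^jdu=Q^{(j)}(\sigma)\qquad(j\le J).$$

**The functions $K_\beta$.** For fixed $\beta$ and $N$ we have $K_\beta(u)\ll1$ for $|u|\le1$, and
$$K_\beta(u)=\mathbf 1_{u>0}\frac{u^{\beta-1}e^{-\sigma u}}{\Gamma(\beta)}+O(|u|^{-N})\qquad(|u|\ge1).\tag{3.4}$$

To see this, take $N$ to be a large integer. Then $z^{-\beta-N}$ is the Fourier transform of $\mathbf 1_{u>0}u^{\beta+N-1}e^{-\sigma u}/\Gamma(\beta+N)$. Convolving this with $\mathcal I[\chi_1z^N]$ gives the first claim. For the second, use $u^NK_\beta=\mathcal I[(i\partial_t)^N(\chi_1z^{-\beta})]$. The function in brackets differs from $\beta(\beta+1)\cdots(\beta+N-1)z^{-\beta-N}$ by a function of $L^1$ norm $O(1)$.

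In particular $\|K_\alpha\|_1\ll I$. Since $K_\alpha^{(j)}=\mathcal I[\chi_1(z-\sigma)^jz^{-\alpha}]$, we also have $K_\alpha^{(j)}(u)\ll L^{a-1-j}$ for $L/2\le u\le3L/2$.

**Taylor expansion.** In $\int q(u)K_\alpha(L-u)\,du$, replace $K_\alpha(L-u)$ by its Taylor polynomial of degree $J$ in $u$. The error from $|u|\le L/2$ is
$$\ll L^{a-2-J}\int_{|u|\le L/2}\rho(u)|u|^{J+1}du\ll L^{a-1-A}.$$
The error from $|u|>L/2$ is
$$\ll L^{-1-A}\|K_\alpha\|_1+\sum_{j\le J}L^{a-1-j}\int_{|u|>L/2}\rho(u)|u|^jdu\ll L^{-1-A}I.$$
Define $\gamma_j$ by $\sum_{j\le J}Q^{(j)}(\sigma)(z-\sigma)^j/j!=\sum_{j\le J}\gamma_jz^j$. We have shown that
$$\mathcal L=\sum_{j\le J}\gamma_jK_{\alpha-j}(L)+O(L^{-1-A}I).$$

For $j<A$, Taylor's theorem for $Q^{(j)}$ and (2.5) give
$$\gamma_j-c_j\ll\int_0^\sigma w^{J-j}|Q^{(J+1)}(w)|\,dw\ll L^{j-A}.$$
If $A$ is an integer, there is also the term $j=A$. There $\gamma_A\ll L_2$ by (2.5), and $1/\Gamma(\alpha-A)=0$ unless $\delta=1$. Now (3.4) yields (3.3).

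### 3.3. High frequencies

It remains to prove
$$\mathcal H\ll L^{-1-A}E_1,\qquad E_1:=L^\kappa Z^{k-\kappa}+L_2^k.\tag{3.5}$$
Put $y=4T^2$ and $\ell=\log y\asymp L_2$, and define
$$P(z)=\sum_{p>y}\frac{f(p)}{p^{1+z}},\qquad W(t)=\frac{\psi(t)H(z)}{1+z}\exp\Big(\sum_{p\le y}\frac{f(p)}{p^{1+z}}\Big),\qquad W_\nu=(1+z)\,\partial_t^\nu W .$$
Thus $\mathcal H=\mathcal I[We^P](L)$.

If $\varphi$ is the Fourier transform of a finite measure, let $\|\varphi\|_{\mathcal A}$ be the total variation of that measure. This norm is submultiplicative. For compactly supported $\varphi\in C^1$ and $w>0$, Cauchy–Schwarz and Plancherel give the Carlson–Beurling inequality
$$\|\varphi\|_{\mathcal A}\ll w^{-1/2}\|\varphi\|_2+w^{1/2}\|\varphi'\|_2.\tag{3.6}$$

Let $\Phi(t)=\exp(\Re\sum_{p\le y}f(p)p^{-1-it})$. The functions $\psi$, $H$ and $1/(1+z)$, and their derivatives of fixed order, have $\mathcal A$-norm $O(1)$. So Leibniz's rule gives
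$$W_\nu\ll\ell^\nu\Phi,\qquad W_\nu'\ll\ell^{\nu+1}\Phi,\qquad\|W_\nu\|_{\mathcal A}\ll\ell^{\nu+k}.\tag{3.7}$$

For $\sigma\le w\le1/\ell$ we have $P(w+it)=\sum_{y<p\le e^{1/w}}f(p)p^{-1-it}+O(1)$. Hence Lemma 2 gives
$$\Phi(t)\,|e^{P(w+it)}|\ll w^{-\kappa}Z^{k-\kappa}\qquad(t\in\mathcal T).\tag{3.8}$$

**Lemma 3.** Fix $j\ge1$, and let $\sigma\le w\le1/\ell$.

1. $P^{(j)}(w+it)\ll w^{-j}$, and $\mathcal N_j(w):=w^{j-1/2}\|P^{(j)}(w+i\,\cdot)\|_{L^2(\mathcal T)}\ll1$.
2. For $t\in\mathcal T$, $P^{(j)}(z)\ll L^j\min(1,|t|L^{-A})^{1/(A+1)}$.
3. If $j\ge A+2$, then $P^{(j)}(z)/(1+z)$ agrees on $\mathcal T$ with the Fourier transform of a function $e_j$ such that $\|e_j\|_\infty\ll L^{j-1-A}$ and $\|e_j\|_2\ll L^{j-1/2-A}$.
4. If $|\alpha|=k$, then $\int_\sigma^{1/\ell}\mathcal N_j(w)\,dw/w\ll\log\ell$.

*Proof.* (1) This follows from Chebyshev's bound and (2.3).

(2) By (1) we may assume that $|t|\le L^A$. Put $U=(L|t|)^{1/(A+1)}$, so that $\ell\le U\le L$. The primes $p\le e^U$ contribute $O(U^j)$. By (1.1) and partial summation, the others contribute
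$$(-1)^j\alpha\int_U^\infty v^{j-1}e^{-zv}dv+O\Big(U^{j-1}+|t|\int_U^\infty v^{j-1-A}e^{-\sigma v}dv\Big).$$
The first integral is $O(U^{j-1})$, by repeated integration by parts and $|z|\ge1$. So the total is $\ll U^j+|t|U^{-A}L^j\ll L^j\cdot U/L$, as claimed.

(3) For $u\ge0$ let
$$b_j(u)=e^{-u}\Big(\sum_{y<p\le e^u}f(p)(\log p)^j-\alpha\int_0^uv^{j-1}e^vdv\Big).$$
By (1.1), $b_j(u)\ll(1+u)^{j-1-A}+\ell^{j-1}\ll(L+u)^{j-1-A}$. So $\mathbf 1_{u\ge0}\,b_j(u)e^{-\sigma u}$ satisfies both required bounds. Its Fourier transform is
$$\frac{(-1)^jP^{(j)}(z)-\alpha(j-1)!\,z^{-j}}{1+z}.$$
On $\mathcal T$, the function $z^{-j}/(1+z)$ agrees with $(1-\chi(2t))z^{-j}/(1+z)$. The inverse transform of the latter has $L^\infty$ and $L^2$ norms $O(1)$.

(4) By (1), the range $w\ge\ell^{-3}$ contributes $O(\log\ell)$. For $w\le\ell^{-3}$, write $f(p)=\alpha+g(p)$, put $A'=\min(A,1/2)$, and split $P^{(j)}$ into three parts.

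* The terms with $g(p)$ have squared $L^2(\mathcal T)$ norm $\ll w^{1-2j+A'}$, by (2.3) and (2.6).
* The terms with $\alpha$ and $\log p\le\ell^3$ have squared norm $\ll\ell^{3(2j-1)}$, by (2.3).
* By PNT, the remaining terms sum to $\pm\alpha\int_{\ell^3}^\infty v^{j-1}e^{-(w+it)v}dv+O(1/T)\ll\ell^{3(j-1)}/|t|$.

Thus $\mathcal N_j(w)\ll w^{A'/2}+(w\ell^3)^{1/2}$, and this range contributes $O(1)$. ∎

**Lemma 4.** For fixed $\nu\ge0$, we have $\|W_\nu e^{P(z)}\|_{\mathcal A}\ll\ell^\nu E_1$.

*Proof.* Write
$$W_\nu e^{P(z)}=W_\nu e^{P(1/\ell+it)}-\int_\sigma^{1/\ell}W_\nu\, e^{P(w+it)}P'(w+it)\,dw.$$
Since $\sum_{p>y}p^{-1-1/\ell}\ll1$, the first term has norm $O(\ell^{\nu+k})$. By (3.6)–(3.8), Lemma 3(1) and $\ell\le1/w$, the integrand has norm
$$\ll\ell^\nu w^{-1-\kappa}Z^{k-\kappa}\big(\mathcal N_1(w)+\mathcal N_2(w)\big).$$
If $\kappa>0$, this integrates to $O(\ell^\nu L^\kappa Z^{k-\kappa})$. If $\kappa=0$, Lemma 3(4) bounds the integral by $O(\ell^\nu Z^k\log\ell)$, which is $O(\ell^{\nu+k})$. ∎

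**Proof of (3.5).** Fix an integer $m\ge k+(A+3)^2+A+2$. Integrating by parts $m$ times writes $L^m\mathcal H$ as a fixed linear combination of terms
$$\mathcal I\Big[\frac{W_\nu e^P}{1+z}P^{(j_1)}\cdots P^{(j_r)}\Big](L),\qquad\nu+j_1+\dots+j_r=m,\quad j_1\ge\dots\ge j_r\ge1,\quad r\ge0.$$
We show that each is $O(L^{m-1-A}E_1)$. The following cases cover all terms.

* **$r\ge A+3$.** Apply Lemma 3(2) to $r-2\ge A+1$ of the factors. This gains a factor $|t|L^{-A}$, and $|t|$ is cancelled by $1+z$. Apply Cauchy–Schwarz and Lemma 3(1) to the other two factors. With (3.7) and (3.8), the bound is $\ell^\nu L^\kappa Z^{k-\kappa}L^{m-\nu-1-A}$.
* **$r\ge2$ and $j_1\ge A+2$.** Bound $P^{(j_1)}/(1+z)$ in $L^2(\mathcal T)$ by Lemma 3(3). Bound $P^{(j_2)}$ in $L^2(\mathcal T)$, and the other factors pointwise, by Lemma 3(1). This gives the same bound.
* **$r=1$ and $j_1\ge A+2$.** The term is at most $\|W_\nu e^P\|_{\mathcal A}\|e_{j_1}\|_\infty\ll\ell^\nu E_1L^{m-\nu-1-A}$, by Lemmas 3(3) and 4.
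* **$r<A+3$ and every $j_s<A+2$** (including $r=0$). The trivial bound is $\ell^{m+1}L^{k+(A+3)^2}\ll L^{m-1-A}$.

This proves (3.5). Together with (3.2) and (3.3), it proves Theorem 1. ∎

## 4. Proof of Theorem 2

In this section all functions satisfy $|f(p)|\le k$ and $f(p^\nu)=f(p)^\nu/\nu!$. Then $|f|\le\tau_k$ and $H=1$. In particular $|c_0|\asymp1$ for such $f\in\mathcal M(B)$.

Each nonzero term of $E(x):=E(x;L_3)$ has the order of a monomial in $L,L_2,L_3$. So one of the four terms is $\asymp E(x)$, and we call it *dominant*.

### 4.1. The second term is dominant

Here $\delta=1$, so $A\in\mathbb Z$ and $\alpha\ne0$. Take $f(p)=\alpha(1-(\log2/\log p)^A)$, which satisfies (1.1).

Near $0$, $G^{(A)}(z)$ is a nonzero multiple of $\log z$ plus a holomorphic function. Hence, for some $\gamma\neq0$,
$$R(z):=z^{-\alpha}\Big(Q(z)-\sum_{j<A}c_jz^j\Big)=\gamma z^{A-\alpha}\log z+O(|z|^{A-a})\qquad(z\to0,\ \Re z>0).$$
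Fix an integer $m>A+|a|+1$. Cauchy's formula on $|z-w|=w/2$ gives, as $w\to0+$,
$$R^{(m)}(w)=\gamma\prod_{n=0}^{m-1}(A-\alpha-n)\cdot w^{A-\alpha-m}\log w+O(w^{A-a-m}).$$
The product is nonzero because $\delta=1$. On the other hand,
$$(-1)^mR^{(m)}(w)=\int_0^\infty u^me^{-u}\Delta_f(e^u)e^{-wu}du.$$
If $\Delta_f(x)=o(xL^{a-1-A}L_2)$, this integral is $o(w^{A-a-m}|\log w|)$, a contradiction. This proves Theorem 2 in this case.

### 4.2. Three ways of modifying a function

Put $X_j=\exp(j^{1/(A+1)})$ for $j\ge0$. The *block* $\mathcal B_j$ is the set of primes in $(X_j,X_{j+1}]$. We say that it lies in an interval if $(X_j,X_{j+1}]$ does. By PNT, for large $j$,
$$\sum_{p\in\mathcal B_j}\log p\asymp X_j/(\log X_j)^A.\tag{4.1}$$
Let $s_j(f)=\sum_{p\in\mathcal B_j}(f(p)-\alpha)\log p$. A modification of $f$ is *neutral* if it preserves every $s_j$.

Call $f$ *saturated* if each block contains at most one prime with $|f(p)|<k$. Since $\sum1/X_j<\infty$, a saturated $f$ satisfies
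$$\sum_{p\le X}|f(p)|/p=k\log\log X+O(1).\tag{4.2}$$

**Lemma 5 (saturation).** Given $f$ satisfying (1.1), a number $x>1$ and a block, there is a neutral modification on that block which leaves at most one of its primes with $|f(p)|<k$ and does not decrease $|\Delta_f(x)|$.

*Proof.* Suppose $p,p'$ are two such primes. Replace $f(p)$ and $f(p')$ by $f(p)+\xi/\log p$ and $f(p')-\xi/\log p'$. Then $\Delta_f(x)$ is an entire function of $\xi$. On the compact set where both values have modulus at most $k$, its maximum modulus is attained on the boundary. Move to such a boundary point and repeat. ∎

**Lemma 6 (large primes).** Let $D=L^A$ if $|\alpha|<k$, and $D=L^{A/2}$ if $|\alpha|=k$. Let $\phi$ be smooth and supported in $[-1,L/3]$, with $|\phi^{(j)}|\le C_0D^j$ for $j=0,1,2$. Let $x$ be large, and let $f\in\mathcal M(B)$ have $s_j(f)=0$ for all blocks in $(x^{1/2},x^3]$.

Then $f$ can be modified on those blocks to a function $f^*$ such that
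$$\Big|\sum_{p\le X}(f^*(p)-f(p))\log p\Big|\le\frac{B_0X}{(\log X)^A}\qquad(X\ge2),\tag{4.3}$$
where $B_0$ depends only on $\alpha,k,A,C_0$, and
$$|\Delta_{f^*}(x)|\gg xL^{-1-A}\Big(\Big|\sum_n\frac{f(n)}n\phi(\log n)\Big|-1\Big).$$

*Proof.* By passing to $2\Re\phi$ or $2\Im\phi$, we may assume that $\phi$ is real.

Fix real smooth functions $\phi_j$ supported in $[-1,-1/2]$, with $\int\phi_j(v)v^ndv=\mathbf 1_{n=j}$ for $0\le j,n<A$. Subtract from $\phi(u)$ the function
$$\sum_{j<A}\Big(L^{-j-1}\int\phi(v)v^jdv\Big)\phi_j(u/L).$$
Its coefficients are $O(1)$, and the values $\phi(\log n)$ are unchanged. Now all moments of $\phi$ of order less than $A$ vanish.

Put $\Psi(u)=L^{-A}\phi(L-u)$, which is supported in $[2L/3,2L]$, and
$$d(p)=L^{-1}(\log p)\,(\Psi+\Psi')(\log p)\ll DL^{-A}.$$
By PNT and the vanishing moments, for any fixed $C$,
$$\sum_{p\le X}d(p)=\frac{X\Psi(\log X)}L+O\Big(\frac{\min(X,x^2)}{L^{C}}\Big),\qquad\sum_p\frac{d(p)(\log p)^j}p\ll L^{-C}\quad(j<A).\tag{4.4}$$

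On the blocks in $(x^{1/2},x^3]$ define
$$f_\pm(p)=\omega\big(|\alpha|-L^{-A}\pm i\eta\,d(p)\big),$$
and let $f_\pm(p)=f(p)$ elsewhere. By the choice of $D$, we have $|f_\pm(p)|\le k$ if $\eta>0$ is a small constant. Both functions satisfy (4.3), by (4.1), (4.4) and $s_j(f)=0$.

The second estimate in (4.4) gives $c_j(f_+)-c_j(f_-)\ll L^{-C}$. An integer $n\le x$ has at most one prime factor exceeding $x^{1/2}$, counted with multiplicity. Hence
$$\begin{aligned}\Delta_{f_+}(x)-\Delta_{f_-}(x)&=2i\eta\omega\sum_{n<\sqrt x}f(n)\sum_{p\le x/n}d(p)+O(xL^{k-C})\\&=2i\eta\omega\,xL^{-1-A}\sum_n\frac{f(n)}n\phi(\log n)+O(xL^{k-C}).\end{aligned}$$
Take $C=k+A+2$. One of $f_\pm$ is the required $f^*$. ∎

**Lemma 7 (resonance).** Let $|\alpha|<k$, and let $f$ be saturated with $s_j(f)=0$ for all large $j$. For every sufficiently large $U$ there are $t\in[U^A,2U^A]$ and a neutral modification $f_1$ of $f$, on blocks in $((\log U)^{1/4},e^U]$, such that
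$$\Big|\sum_n f_1(n)n^{-1-1/U-it}\Big|\gg U^\kappa(\log\log U)^{k-\kappa}.$$
The implied constant is independent of $f$.

*Proof.* Put $T=U^A$. Let $Y$ be the least $X_j\ge(\log U)^{1/4}$, and let $N=\lceil Y\rceil$. Write $f(p)=|f(p)|\xi_p$ with $|\xi_p|=1$, and set
$$\mathcal R(t)=\prod_{p\le Y}\Big(N^{-1/2}\sum_{0\le\nu<N}(\bar\xi_pp^{it})^\nu\Big).$$
This Dirichlet polynomial has length $e^{O(Y^2)}=T^{o(1)}$, and the squared moduli of its coefficients sum to $1$. Let $\mathbb E$ denote expectation for the probability measure on $[T,2T]$ with density proportional to $|\mathcal R|^2$.

*Small primes.* For $p\le Y$, apply (2.2) to $\mathcal R$ and to $(1-\bar\xi_pp^{it})\mathcal R$. In the latter the factor at $p$ telescopes, so $\mathbb E|1-\bar\xi_pp^{it}|^2\ll1/N$. By (4.2),
$$\mathbb E\,\Re\sum_{p\le Y}f(p)p^{-1-it}=k\log\log Y+O(1).\tag{4.5}$$

*Equidistribution in blocks.* For a block $\mathcal B_j$ in $(Y,e^U]$, let $\langle\cdot\rangle_j$ be the average over $p\in\mathcal B_j$ with weights $\log p$. Put $N_j=\lceil(\log\log X_j)^2\rceil$. We claim that
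$$\mathbb E\,|\langle p^{int}\rangle_j|\ll\frac1{\log X_j}+\frac1{|n|}\Big(\frac{\log X_j}U\Big)^A\qquad(1\le|n|\le N_j).\tag{4.6}$$

If $\log X_j>(\log T)^{4/5}$, this bound holds for each $t$, by (4.1) and the unconditional case of Lemma 1 (with $T^2$ for $T$ and $\varepsilon=1/10$).

Otherwise $\mathcal R(t)\langle p^{i|n|t}\rangle_j$ has length $T^{o(1)}$, and its terms have distinct frequencies because $p>Y$. Then (2.2) gives $\mathbb E|\langle p^{int}\rangle_j|^2\ll(\log X_j)^{A+1}/X_j$, which suffices.

*The new values.* Let $h_j$ be the Fejér mean of $h$ with coefficients $(1-|n|/N_j)_+\hat h(n)$. Then $|h_j|\le k$. Put
$$\beta_j=\langle h_j(t\log p)\rangle_j-\alpha,\qquad\beta_j'=\langle h_j(t\log p)p^{-it}\rangle_j-\kappa.$$
By Cauchy–Schwarz and Parseval, $\sum_{n\ne0}(|\hat h(n)|+|\hat h(n+1)|)/|n|\ll1$. So (2.1) and (4.6) give
$$\mathbb E(|\beta_j|+|\beta_j'|)\ll(\log\log X_j)^{-2}+(\log X_j/U)^A.\tag{4.7}$$

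With $\eta_j=\min(1,|\beta_j|/(k-|\alpha|))$, define
$$f_1(p)=\eta_j\alpha+(1-\eta_j)\big(h_j(t\log p)-\beta_j\big)\qquad(p\in\mathcal B_j).$$
Then $|f_1(p)|\le k$ and $f_1(p)=h_j(t\log p)+O(|\beta_j|)$. Also $s_j(f_1)=0$, so the modification is neutral when $U$ is large.

The quantity $p\log p$ is constant on $\mathcal B_j$ up to a factor $1+O((\log X_j)^{-A})$. Hence
$$\sum_{p\in\mathcal B_j}\frac{f_1(p)}{p^{1+it}}=\Big(\kappa+O\big(|\beta_j|+|\beta_j'|+(\log X_j)^{-A}\big)\Big)\sum_{p\in\mathcal B_j}\frac1p.$$
By (4.7), the errors summed over all these blocks have expectation $O(1)$. Combining this with (4.5), some $t\in[T,2T]$ satisfies
$$\Re\sum_{p\le e^U}f_1(p)p^{-1-it}\ge\kappa\log U+(k-\kappa)\log\log Y-O(1).$$
The left side is the logarithm of the modulus in the lemma, up to $O(1)$. Since $\log Y\asymp\log\log U$, the lemma follows. ∎

### 4.3. The construction

Assume now that the first, third or fourth term of $E(x)$ is dominant. Start from a saturated function with all $s_j=0$. One is obtained from $f(p)=\alpha$ by applying Lemma 5 to each block separately.

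We shall make neutral modifications, and apply Lemma 6 at points $x_1,x_2,\dots$ with $x_{n+1}>x_n^{12}$. The constant $C_0$ will depend only on $\alpha,k,A$.

*Every function so obtained lies in one class $\mathcal M(B)$, with $B=B(\alpha,k,A)$.* Indeed, given $X$, let $x_n$ be the last point used with $x_n^{1/2}<X$, if there is one. In (1.1), the incomplete block contributes $O(X/(\log X)^A)$ by (4.1). On the complete blocks, the modification at $x_n$ is bounded by (4.3), and the earlier ones contribute $O(x_{n-1}^3)=O(\sqrt X)$.

**Claim.** Let $f$ be a saturated function obtained after finitely many steps, and let $Y_0$ be given. By neutral modifications and one use of Lemma 6 at some $x>Y_0$, we can obtain a saturated $f^*$ that agrees with $f$ on the primes $p\le Y_0$ and satisfies
$$|\Delta_{f^*}(x)|\ge c\,xL^{-1-A}E(x),\qquad c=c(\alpha,k,A)>0.$$

*Proof.* It suffices to find, for some arbitrarily large $x$, a function $\phi$ as in Lemma 6 with
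$$\Big|\sum_nf(n)\phi(\log n)/n\Big|\gg E(x),$$
possibly after a neutral modification of finitely many blocks beyond $Y_0$. We then apply Lemma 6, noting that $E(x)\to\infty$, and restore saturation on the modified blocks by Lemma 5.

Fix a smooth $b:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$.

*The first term is dominant.* Then $a\ge\kappa\ge0$. Also $\alpha\ne0$, since $\alpha=0$ gives $\kappa=k$. So $1/\Gamma(\alpha)\ne0$. Theorem 1(a) gives
$$S(u)=c_0u^{\alpha-1}/\Gamma(\alpha)+O(u^{a-1-\min(1,A)/2})\qquad(u\ge3).$$
Take $\phi(u)=u^{-i\Im\alpha}\,b(u-L/3)(1-b(u-4))$. By partial summation,
$$\sum_n\frac{f(n)}n\phi(\log n)=\int S(u)(\phi-\phi')(u)\,du=\Big(\frac{c_0}{\Gamma(\alpha)}+o(1)\Big)\int_1^{L/3}u^{a-1}du.$$
This has modulus $\gg E(x)$.

*The fourth term is dominant.* Let $M=\lfloor L^{A/2}\rfloor$. Using disjoint bumps of radius $1/(4M)$, choose $\phi$ with $f(n)\phi(\log n)=|f(n)|$ for $n\le M$ and $\phi(\log n)=0$ for $n>M$. Then $\phi^{(j)}\ll M^j\le D^j$.

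Consider the weights $|f(n)|/n$ on the $M^{1/(3k)}$-smooth integers. Their total mass is $\asymp(\log M)^k$, by (4.2). The weighted mean of $\log n$ is
$$\sum_{p\le M^{1/(3k)}}\frac{|f(p)|\log p}p\le\tfrac12\log M.$$
By Markov's inequality, $\sum_{n\le M}|f(n)|/n\gg L_2^k$, as required.

*The third term is dominant.* Then $\kappa>0$, so $|\alpha|<k$. Take $U$ large, replace $f$ by the function $f_1$ of Lemma 7, and let $t$ be as in that lemma. Put $\Sigma(u)=\sum_nf(n)n^{-1-it}b(\log n-u)$. Then
$$\int_0^\infty\Sigma(u)e^{-u/U}du=F(1/U+it)\int_0^\infty b(-v)e^{-v/U}dv .$$
The last integral is at least $U/2$. So some $u\ge0$ satisfies
$$|\Sigma(u)|\ge\tfrac14e^{u/(2U)}|F(1/U+it)|.$$

Define $x$ by $L=3\max(u,U)$, and take $\phi(v)=e^{-itv}b(v-u)(1-b(v))$. This is admissible because $t\le2D$. Finally,
$$\Big|\sum_n\frac{f(n)}n\phi(\log n)\Big|=|\Sigma(u)|\gg(L/U)^k\,U^\kappa(\log\log U)^{k-\kappa}\gg L^\kappa L_3^{k-\kappa}.$$
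This proves the Claim. ∎

**Conclusion.** By (2.4), if two of our functions in $\mathcal M(B)$ agree on the primes up to $Y_0$, their coefficients $c_j$, for $j<A$, differ by $O((\log Y_0)^{j-A})$. So for fixed $x$, their remainders at $x$ differ by $o(1)$ as $Y_0\to\infty$, uniformly in the two functions.

Apply the Claim repeatedly. After the step at $x_n$, increase $Y_0$ so that it exceeds $x_n^{12}$ and so that all later steps together change $\Delta_f(x_n)$ by at most $\frac c2x_n(\log x_n)^{-1-A}E(x_n)$.

Each value $f(p)$ is eventually constant. The limit function lies in $\mathcal M(B)$ and satisfies
$$|\Delta_f(x_n)|\ge\tfrac c2\,x_n(\log x_n)^{-1-A}E(x_n)\qquad\text{for all }n.$$
This proves Theorem 2. ∎
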